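# A short proof of Massuyeau's formula for Turaev's self-intersection map

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Drinfeld associator identifies the completed group algebra of a punctured disc with an algebra of non-commutative power series. Massuyeau computed Turaev's self-intersection map under this identification. We give a short proof of his formula, for every associator, every number of punctures and every field of characteristic zero. Invariance under the braid group makes the transported map symmetric in the variables. Symmetry makes its value on a generator satisfy Cauchy's functional equation, so a first-order computation determines that value.

## 1. Introduction

### Known results

The theorem proved here is Massuyeau's [Ma, Theorem 7.1]. His proof first establishes three-dimensional formulas for Turaev's operations, using clasper surgery on two-strand surface braids. It then transports Fox calculus to spaces of Jacobi diagrams and evaluates the formulas there.

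Several other approaches to the theorem, or to its consequence for the Turaev cobracket, are known.

- Alekseev, Kawazumi, Kuno and Naef [AKKN] prove an essentially equivalent formula for expansions attached to solutions of the Kashiwara–Vergne problem. They use double brackets and divergence cocycles. To reach associators, one adds the theorem that associators give such solutions [AT, AET].
- Alekseev and Naef [AN] give a short analytic proof of the consequence for free loops. It works over $\mathbb C$ with the Knizhnik–Zamolodchikov connection, and does not treat arbitrary associators. See [ANR] for open paths in that setting.
- Bar-Natan, Dancso, Hogan, Liu and Scherich [BDHLS] derive the cobracket statement from tangles modulo a Conway relation. Karuo and Tsuji [KT] extend this to HOMFLYPT skein algebras, and also obtain an explicit formula for the coaction on paths.

Related work of Kuno [Ku], Navarro-Betancourt [NB] and Taniguchi [Ta] develops the two-strand viewpoint further.

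### What is new

The proof is new; the statement is not. The main observation is that the transported self-intersection map commutes with permutations of the variables, and that this forces its value on a generator to equal its own first-order approximation (Steps 1 and 3 in Section 4).

As a result, the proof needs no three-dimensional description of the loop operations, no second moving strand, no Jacobi diagrams, no Kashiwara–Vergne theory and no analysis. The outside inputs are the standard facts needed to state the theorem: Turaev's operations are well defined, and an associator defines a representation of the braid group. We use no lemma of [Ma]. The formula for the intersection pairing and the relation between the associator and Bernoulli numbers are proved along the way.

Some ingredients have precedents. Determining the intersection pairing from its values on the boundary loop is an idea of Massuyeau and Turaev [MT]; see Naef [Na] for a related uniqueness statement. The compatibility of associator expansions with braid actions is central in [AET]. The arguments of [AT, AET] also constrain a two-variable series by an identity in three variables.

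## 2. The statement

Let $\mathbb K$ be a field of characteristic zero. Let $\Sigma$ be a closed disc in the plane with $p\ge1$ punctures on its horizontal diameter, numbered from left to right. The base point $*$ is the right end of that diameter, and $\pi=\pi_1(\Sigma,*)$. Loops and braids are multiplied from left to right. We write $\varepsilon$ for augmentations, and we complete group algebras with respect to powers of the augmentation ideal $I$.

Two elements of $\pi$ play a special role. The first is the counterclockwise boundary loop $\nu$. The second is the loop $\zeta$ that goes straight to the last puncture, circles it counterclockwise, and returns.

### Turaev's operations

Given $a,b\in\pi$, choose representatives $\alpha,\beta$ in general position, with $\alpha$ based slightly before $*$ and $\beta$ slightly after $*$ along $\nu$. The *intersection pairing* is
$$
\eta(a,b)=\sum_{P\in\alpha\cap\beta}\operatorname{sgn}(P)\,\alpha_{*P}\beta_{P*}\ \in\mathbb K[\pi],
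$$
where $\operatorname{sgn}(P)$ is the orientation of the frame $(\dot\alpha,\dot\beta)$ at $P$.

Let $\vec\pi$ be the fundamental group of the unit tangent bundle of $\Sigma$, based at the clockwise tangent vector to $\partial\Sigma$ at $*$. The rotation number identifies $\vec\pi$ with $\pi\times\mathbb Z$. Represent $(a,k)\in\vec\pi$ by a generic immersed loop $\alpha$. The *self-intersection map* is
$$
\vec\mu(a,k)=a+\sum_{P}\operatorname{sgn}(P)\,\alpha_{*P}\alpha_{P*}\ \in\mathbb K[\pi].
$$
Here $P$ runs over the double points of $\alpha$. The loop $\alpha_{*P}\alpha_{P*}$ omits the part of $\alpha$ between its two visits to $P$, and $\operatorname{sgn}(P)$ is the orientation of the first and second tangent vectors at $P$.

These operations are well defined ([Tu]; see [BP] for the framed version). We extend them linearly.

### The expansion

Let $\mathfrak t_n$ be the degree-completed Lie algebra with generators $t_{ij}=t_{ji}$, for $1\le i\ne j\le n$, and relations
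$$
[t_{ij},t_{kl}]=0,\qquad [t_{ij}+t_{ik},t_{jk}]=0\qquad(i,j,k,l\text{ distinct}).
$$
Let $\mathcal T_n$ be its completed enveloping algebra. The elements $z_i=t_{i,p+1}$ generate a free complete subalgebra [Ko, Dr]
$$
A=\mathbb K\langle\!\langle z_1,\dots,z_p\rangle\!\rangle\subset\mathcal T_{p+1}.
$$
It is stable under $\operatorname{ad}\mathfrak t_p$ and under the symmetric group $\mathfrak S_p$. Put
$$
z=z_1+\dots+z_p,\qquad y=z_p,\qquad A_+=\ker\varepsilon .
$$

Fix a Drinfeld associator $\Phi(X,Y)$, with the conventions of [Ma]. We use the following standard facts [Dr, BN]. First, $\log\Phi$ is a Lie series without linear term. Second, with $\Phi_i=\Phi(t_{1i}+\dots+t_{i-1,i},\,t_{i,i+1})$, the formula
$$
Z(\sigma_i)=\Phi_i\,e^{t_{i,i+1}/2}\,(i\ \ i{+}1)\,\Phi_i^{-1}\tag{1}
$$
defines a homomorphism $Z:B_{p+1}\to\exp(\mathfrak t_{p+1})\rtimes\mathfrak S_{p+1}$, and
$$
Z(\sigma_p\cdots\sigma_1\,\sigma_1\cdots\sigma_p)=e^{z}.\tag{2}
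$$
This $Z$ is the Kontsevich integral of braids with the leftmost parenthesization. Equation (2) is the cabled form of $Z(\sigma_1^2)=e^{t_{12}}$.

Embed $\pi$ in $B_{p+1}$ as the group of braids in which only the last point moves. Then $\zeta=\sigma_p^2$, and $\nu$ is the braid in (2). The *expansion* is $\theta=Z|_\pi$.

Put $\tau=t_{1p}+\dots+t_{p-1,p}$. The relations show that $\tau+z$ commutes with $\tau$ and with $y$. Hence $\Phi_p=\Phi(\tau,y)=\Phi(-z,y)$, and
$$
\theta(\nu)=e^z,\qquad \theta(\zeta)=Ue^yU^{-1},\qquad\text{where }U=\Phi(-z,y).\tag{3}
$$
The standard free generators of $\pi$ are $\zeta_p=\zeta$ and $\zeta_i=\sigma_i^{-1}\zeta_{i+1}\sigma_i$ for $i<p$. By (1) and (3), $\theta(\zeta_i)$ is a group-like element of $A$ of the form $1+z_i+(\text{degree}\ge2)$. Thus $\theta$ extends to an isomorphism of complete Hopf algebras $\widehat{\mathbb K[\pi]}\to A$.

The framed Kontsevich integral assigns to a full twist of the last strand a central factor $e^{C/2}$. So the framed expansion is the isomorphism
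$$
\vec\theta:\widehat{\mathbb K[\vec\pi]}\longrightarrow A[[C]],\qquad \vec\theta(a,k)=\theta(a)\,e^{kC/2}.
$$

### The formula

Define $\phi(X)\in X\,\mathbb K[[X]]$ by
$$
\log\Phi(X,Y)=-\phi(\operatorname{ad}_X)(Y)+(\text{terms of degree}\ge2\text{ in }Y),\tag{4}
$$
and put
$$
s(X)=\frac1X+\frac1{e^{-X}-1},\qquad e_1=-\frac14+\phi(z),\qquad e_2=-\frac14-\phi(-z).
$$
Let $\odot$ be the bilinear operation on $A_+$ given by $(az_i)\odot(z_jb)=\delta_{ij}\,az_ib$. Define continuous linear maps $\xi,q:A\to A$ by $\xi(1)=q(1)=0$ and, for a nonempty word $a=k_1\cdots k_m$ in the letters $z_i$,
$$
\xi(a)=\sum_{i=1}^{m-1}k_1\cdots k_{i-1}(k_i\odot k_{i+1})k_{i+2}\cdots k_m,\qquad q(a)=-ae_1-e_2a .
$$

**Theorem** (Massuyeau). *For every associator $\Phi$,*
$$
\phi(-X)-\phi(X)-\tfrac12=s(X).
$$
*For every $p\ge1$, the map $\vec\mu$ extends continuously to the completions, and*
$$
\theta\,\vec\mu\,\vec\theta^{\,-1}\Big(\sum_{n\ge0}a_nC^n\Big)=\xi(a_0)+q(a_0)-2a_1\qquad(a_n\in A).
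$$

In [Ma], the term $-2a_1$ is included in the definition of $\xi$.

## 3. Elementary properties of the loop operations

Put $\mu(a)=\vec\mu(a,0)$. The properties below come directly from the definitions, and the product rules go back to [Tu].

**Lemma.**

(a) *For $a\in\pi$ we have $\vec\mu(a,k)=\mu(a)-ka$. For $a,b,c\in\mathbb K[\pi]$,*
$$
\eta(ab,c)=\eta(a,c)\varepsilon(b)+a\,\eta(b,c),\qquad \eta(a,bc)=\eta(a,b)\,c+\varepsilon(b)\eta(a,c),\tag{5}
$$
$$
\mu(ab)=\mu(a)\,b+a\,\mu(b)+\eta(a,b).\tag{6}
$$

(b) *For $a\in\pi$ we have $\eta(a,\nu)=a-1$ and $\eta(a,\zeta)\in\mathbb K[\pi]\,(\zeta-1)$.*

(c) *For $\gamma\in\{\nu,\zeta\}$ we have $\mu(\gamma)=\eta(\gamma,\gamma)=\gamma-1$.*

(d) *The map $\mu$ commutes with conjugation by $B_p\subset B_{p+1}$.*

(e) *For $p\ge2$, the map $\mu$ preserves the group algebra of the free group $\langle\zeta,\nu\rangle$, and its restriction to this algebra does not depend on $p$.*

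*Proof.* (a) A small counterclockwise curl raises $k$ by one and adds one double point, which contributes $-a$. This gives the first formula. The rules (5) follow by sorting intersection points according to the factor on which they lie.

For (6), represent $(a,0)$ and $(b,0)$ by loops $\alpha,\beta$ placed as in the definition of $\eta$. Join the end of $\alpha$ to the start of $\beta$ by a U-turn without crossings. The result represents $(ab,1)$. Its double points are those of $\alpha$, those of $\beta$, and the points of $\alpha\cap\beta$. Hence
$$
\mu(ab)-ab=ab+(\mu(a)-a)\,b+a\,(\mu(b)-b)+\eta(a,b),
$$
which is (6). Note that (5) and (6) imply $\eta(1,\cdot)=\eta(\cdot,1)=0$ and $\mu(1)=0$.

(b) A representative of $\nu$ close to the boundary meets $\alpha$ twice. The point near the start of $\alpha$ contributes $-1$, and the point near its end contributes $a$.

Represent $\zeta$ by the boundary of a thin neighbourhood of an arc leading to the last puncture. Each crossing of $\alpha$ with this arc gives two intersection points, which together contribute $\pm(g\zeta-g)$ for some $g\in\pi$.

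(c) The loop $\zeta$ is itself the boundary loop of a smaller, once-punctured disc. So the first formula of (b) gives $\eta(\gamma,\gamma)=\gamma-1$ in both cases.

The class $(\gamma^{-1},-1)$ has an embedded representative. Thus $\vec\mu(\gamma^{-1},-1)=\gamma^{-1}$, which means $\mu(\gamma^{-1})=0$. Now (5) and (6) give
$$
0=\mu(\gamma\gamma^{-1})=\big(\mu(\gamma)-\eta(\gamma,\gamma)\big)\gamma^{-1}.
$$

(d) For $i<p$, conjugation by $\sigma_i$ acts on $\pi$ as a half-twist exchanging two punctures. This diffeomorphism preserves double points and their signs. It preserves rotation numbers because it is isotopic to the identity in the unpunctured disc.

(e) Delete from $\Sigma$ a disc containing the first $p-1$ punctures. The remaining surface has fundamental group $\langle\zeta,\nu\rangle$. The double points and rotation number of a loop in it do not depend on what the deleted disc contains. ∎

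For $a_1,\dots,a_m\in I$, induction using (5) and (6) gives
$$
\mu(a_1\cdots a_m)=\sum_{i=1}^m a_1\cdots\mu(a_i)\cdots a_m+\sum_{i=1}^{m-1}a_1\cdots\eta(a_i,a_{i+1})\cdots a_m.\tag{7}
$$
Therefore $\mu(I^m)\subset I^{m-2}$, and $\mu$ extends continuously to the completion. By (6), so does $\eta$. Transport both operations to $A$:
$$
N=\theta\mu\theta^{-1},\qquad E(a,b)=\theta\,\eta(\theta^{-1}a,\theta^{-1}b).
$$
The pair $(N,E)$ satisfies (5), (6) and (7).

Let $\gamma\in\{\nu,\zeta\}$ and $T=\theta(\gamma)-1$. By (c) and (7),
$$
N(T^n)=nT^n+(n-1)T^{n-1}.
$$
Multiply by $(-1)^{n-1}/n$ and sum over $n\ge1$. For $w=\log(1+T)$ we obtain
$$
N(w)=1-\frac{w}{e^w-1}=-w\,s(-w)=\frac w2+O(w^2).\tag{8}
$$
By (3), this applies to $w=z$ and to $w=UyU^{-1}$.

## 4. Proof of the theorem

### Step 1. Symmetry

*The maps $N$ and $E$ commute with permutations of $z_1,\dots,z_p$.*

By part (d) of the Lemma, $N$ commutes with conjugation by every element of $Z(B_p)$.

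The adjoint action of $\mathfrak t_p$ makes $A$ a $\mathcal T_p$-module, in which $\exp(\mathfrak t_p)$ acts by conjugation. Since $N$ is continuous, the elements of $\mathcal T_p$ whose action commutes with $N$ form a closed subalgebra. This subalgebra contains the images under $Z$ of the standard pure braid generators of $B_p$. By (1), these images have the form $1+t_{ij}+(\text{degree}\ge2)$, so they generate $\mathcal T_p$ topologically. Hence $N$ commutes with conjugation by all of $\exp(\mathfrak t_p)$.

For $i<p$, the element $Z(\sigma_i)$ is the product of an element of $\exp(\mathfrak t_p)$ and the transposition $(i\ \ i{+}1)$. So $N$ commutes with these transpositions, and thus with $\mathfrak S_p$. By (6), the same holds for $E$.

### Step 2. The pairing

*For $a,b\in A_+$,*
$$
E(a,b)=a\odot b+a\,s(-z)\,b.\tag{9}
$$

Let $a\in A_+$. By (b), $E(a,e^z-1)=a$. Then (5) gives
$$
E(a,z)=a\,\frac z{e^z-1}=a+a\,s(-z)\,z .
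$$

Next write $\theta(\zeta)-1=Uyv$, where $v=\frac{e^y-1}{y}\,U^{-1}$ is invertible. By (5),
$$
E(a,Uyv)=\big(E(a,U)\,y+E(a,y)\big)\,v.
$$
By (b), the left side lies in the closed left ideal $Ayv$. Hence $E(a,y)\in Ay$. By Step 1, $E(a,z_j)\in Az_j$ for every $j$.

Since $E(a,z)=\sum_jE(a,z_j)$, it follows that $E(a,z_j)$ is the part of $E(a,z)$ made of words ending in $z_j$. That part is $a\odot z_j+a\,s(-z)\,z_j$. This proves (9) for $b=z_j$, and (5) gives the general case.

### Step 3. Linearity

*There is a non-commutative series $G$ in two variables, of degree at most one in the first, such that $N(z_i)=G(z_i,z)$ for all $p\ge2$ and all $i$.*

For $p\geq 2$, the formulas (3) identify the completed group algebra of $\langle\zeta,\nu\rangle$ with $\mathbb K\langle\!\langle y,z\rangle\!\rangle$, and they do not involve $p$. By (e), $N(y)=G(y,z)$ for a series $G$ independent of $p$. By Step 1, $N(z_i)=G(z_i,z)$ for every $i$.

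Take $p=3$, and use $z_1,z_2,z$ as free generators of $A$. Since $N$ is linear,
$$
G(z_1,z)+G(z_2,z)=N(z)-G(z-z_1-z_2,\,z).
$$
By (8), $N(z)$ is a series in $z$. So the right side depends only on $z_1+z_2$ and $z$. Comparing the substitutions $(z_1,z_2)=(Y,Y)$ and $(z_1,z_2)=(2Y,0)$, with $z$ fixed, gives
$$
2\,G(Y,z)=G(2Y,z)+G(0,z).
$$
For $d\ge2$, the part $G_d$ of degree $d$ in $Y$ therefore satisfies $2G_d=2^dG_d$, and so vanishes.

### Step 4. The first-order term

*We have*
$$
G(y,z)=\tfrac12\,y-y\,\phi(z)+\phi(-z)\,y.\tag{10}
$$

Take $p=2$ and put $x=z_1=z-y$. Let $J^k$ be the ideal of series all of whose words contain at least $k$ letters $y$, and put $J=J^1$. These ideals are the same whether we use the generators $(x,y)$ or $(z,y)$. By Step 3, it suffices to prove (10) modulo $J^2$.

By (9), $E(a,b)\in J^k$ whenever $a$ or $b$ lies in $J^k$. Put $w=UyU^{-1}$ and apply $N$ to the identity $Uy=wU$:
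$$
N(U)\,y+U\,N(y)+E(U,y)=N(w)\,U+w\,N(U)+E(w,U).\tag{11}
$$
By (8), every term other than $UN(y)$ lies in $J$. Hence $N(y)\in J$, and (7) gives $N(J)\subset J$. Since $U-1\in J$, we get $N(U)\in J$.

Modulo $J^2$ we now have $N(U)y\equiv wN(U)\equiv0$, $w\equiv y$ and $N(w)\equiv y/2$. Using (9), equation (11) becomes
$$
N(y)\equiv\tfrac12\,y+y\odot(U-1)-(U-1)\odot y .
$$
The second term selects the words of $U-1$ that begin with $y$, and the third selects those that end with $y$. By (4),
$$
U-1\equiv-\phi(-\operatorname{ad}_x)(y),\qquad\text{where}\qquad(-\operatorname{ad}_x)^n(y)=\sum_{j=0}^n\binom nj(-x)^j\,y\,x^{n-j}.
$$
Thus $y\odot(U-1)\equiv-y\,\phi(x)$ and $(U-1)\odot y\equiv-\phi(-x)\,y$. Replacing $x$ by $z$ does not change these expressions modulo $J^2$. This proves (10).

### Conclusion

Steps 3 and 4 say that, for $p\ge2$,
$$
N(z_i)=-z_ie_1-e_2z_i.\tag{12}
$$
Sum over $i$ and compare with $N(z)=-z\,s(-z)$ from (8). We obtain
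$$
e_1+e_2=s(-z),\tag{13}
$$
which is the asserted identity $\phi(-X)-\phi(X)-\frac12=s(X)$. This identity and (8) give (12) for $p=1$ as well.

Apply (7) to a nonempty word $a=k_1\cdots k_m$, using (9) and (12). The terms containing $\odot$ add up to $\xi(a)$. The other terms insert $-e_2$ before the word, $-e_1$ after it, and $s(-z)-e_1-e_2=0$ between consecutive letters. Since also $N(1)=0$, we get
$$
N=\xi+q .
$$

Finally, for $(a,k)\in\vec\pi$, part (a) of the Lemma gives
$$
\theta\,\vec\mu(a,k)=(\xi+q)(\theta(a))-k\,\theta(a),
$$
while $\vec\theta(a,k)=\theta(a)+\frac k2\,\theta(a)\,C+\cdots$. So the formula of the theorem holds on $\vec\theta(\mathbb K[\vec\pi])$. Its right side is continuous on $A[[C]]$. Hence $\vec\mu$ extends continuously, and the formula holds on the completion. ∎

## 5. Consequences

For completeness we deduce the two corollaries in [Ma, Section 7].

**Corollary 1.** *If $\Phi$ is even, then $e_1=e_2=s(-z)/2$.*

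*Proof.* By (4), $\phi$ is odd, so $e_1=e_2$. Apply (13). ∎

Write $|a|$ for the class of $a$ modulo the closed span of constants and commutators. Put $u\wedge v=u\otimes v-v\otimes u$. The Turaev cobracket is
$$
\delta_{\mathrm T}|a|=\sum_P\operatorname{sgn}(P)\,|\alpha_{PP}|\wedge|\alpha_{*P}\alpha_{P*}|,
$$
where $\alpha_{PP}$ is the part of $\alpha$ between its two visits to the double point $P$.

**Corollary 2.** *For every associator, $\theta$ carries $\delta_{\mathrm T}$ to Schedler's cobracket [Sc], given on a word $a=k_1\cdots k_m$ by*
$$
\delta_{\mathrm S}|a|=\sum_{i<j}\big(|v|\wedge|uhw|-|vh|\wedge|uw|\big),
$$
*where, for each pair $i<j$, we write $a=u\,k_i\,v\,k_j\,w$ and $h=k_i\odot k_j$.*

*Proof.* This is a condensed form of the deduction in [Ma]. Let $S$ be the antipode and write $\Delta a=a'\otimes a''$. For a continuous linear map $F:A\to A$, put
$$
\delta_F(a)=\big|a'\,S\big(F(a'')'\big)\big|\wedge\big|F(a'')''\big| .
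$$
For $a\in\pi$, the loop $a(\alpha_{*P}\alpha_{P*})^{-1}$ is conjugate to $\alpha_{PP}$. So $\theta$ carries $\delta_{\mathrm T}$ to $\delta_N=\delta_\xi+\delta_q$.

We first show that $\delta_q=0$. For a group-like $g$ we have $q(g)=s(-z)-ge_1-e_2g$. Put $D=z\otimes1-1\otimes z$. By cyclicity and (13), $\delta_q(g)$ is the antisymmetrization of the class of $(g\otimes1-1\otimes g)\,s(D)$. It is therefore the class of
$$
(g\otimes1-1\otimes g)\big(s(D)+s(-D)\big)=1\otimes g-g\otimes1,
$$
which is zero because $|1|=0$. Group-like elements span a dense subspace, so $\delta_q=0$.

Now let $a$ be a word. A term of $a'\otimes\xi(a'')$ singles out two letters $k_i,k_j$ that are adjacent in $a''$. The pair $i<j$ contributes $u'vw'\otimes u''hw''$. Since $h$ is primitive, its contribution to $\delta_\xi(a)$ is
$$
|u'vw'S(w'')S(u'')|\wedge|u'''hw'''|-|u'vw'S(w'')hS(u'')|\wedge|u'''w'''| .
$$
The antipode axiom cancels $w'S(w'')$. By cyclicity and cocommutativity it also cancels $u'$ against $S(u'')$. What remains is $|v|\wedge|uhw|-|vh|\wedge|uw|$. ∎

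**Remarks.**

1. Changing the parenthesization of the $p$ punctures composes $\theta$ with conjugation by an element of $\exp(\mathfrak t_p)$. By Step 1, this leaves $N$ unchanged. So the theorem holds for every such parenthesization.

2. Step 2 also proves (9) for an arbitrary special expansion, which is [Ma, Theorem 5.2]. For such an expansion, $\theta(\nu)=e^z$ and each $\theta(\zeta_j)$ is conjugate in $A$ to $e^{z_j}$. The argument given for $\zeta$ then applies to each $\zeta_j$ directly, and Step 1 is not needed.
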